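\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\begin{document}
\begin{titlepage}
\begin{center}

{\Large Exact Tsallis statistics from temperature fluctuations\\[2mm]
on arbitrary time scales}

\vspace{4cm}

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\abstract{We construct Langevin equations with a $\chi^2$-distributed
inverse temperature whose stationary distribution is exactly of Tsallis
form, without any separation of time scales. The inverse temperature is
an explicit Markov process that receives no feedback from the particle.
The friction, the noise strength, or both may fluctuate. For constant
friction $\gamma$ and correlation time $\tau$, the degree $n$ of the
$\chi^2$ distribution is replaced by $n+(n-2)/(2\gamma\tau)$, and the
usual superstatistical result is the limit $\tau\to\infty$. For $n>2$ we
prove that these models produce every Tsallis distribution that
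time-dependent $\chi^2$ fluctuations of the friction alone, or of the
noise alone, can produce. We also show that at constant friction our
temperature process is the only affine one that gives exact Tsallis
statistics. The solution extends to many particles, and to power-law
potentials with a suitable mobility.}

\end{titlepage}

Much of the continuing interest in nonextensive statistical mechanics
(NESM) \cite{tsallis} comes from systems whose temperature or energy
dissipation rate fluctuates. Wilk and W{\l}odarczyk \cite{wilk} observed
that a $\chi^2$-distributed inverse temperature turns Boltzmann factors
into Tsallis distributions, and Beck \cite{beck} realized this mechanism
by stochastic differential equations (SDEs) with fluctuating parameters.
The idea has since grown into superstatistics \cite{BC}, with
applications ranging from turbulence \cite{BCS} to diffusion in
heterogeneous media \cite{chechkin}. Its basic assumption is adiabatic:
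the environment must change very slowly compared with the relaxation of
the system.

What is left of Tsallis statistics if this assumption is dropped? Exact
Tsallis distributions are known for noise that depends on the state of
the system \cite{borland}, and for white-noise friction \cite{AT,BJ},
where they amount to Dufresne's identity \cite{dufresne}. Neither
mechanism involves a $\chi^2$-distributed temperature. Finite
correlation times have been treated exactly for a two-state temperature
\cite{LZ} and for a temperature following a square-root diffusion
\cite{lano}, but these models have no power-law tails. For broad classes
of random friction, Majda and Tong \cite{MT} found power laws when the
friction takes negative values, and much lighter tails when it does not.
We know of no model in which an autonomous $\chi^2$ inverse temperature
with a finite correlation time generates an exact Tsallis distribution.
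Here we construct such models for any ratio of the two time scales, and
we determine how far they are unique.

Let us start with a particle of mass 1 whose velocity obeys
\begin{equation}
\dot u=-\gamma u+\sigma L(t), \label{lang}
\end{equation}
where $L$ is Gaussian white noise with
$\langle L(t)L(t')\rangle=2\delta(t-t')$. The parameters $\gamma$ and
$\sigma$ are positive, stationary and independent of $L$, and
$\beta=\gamma/\sigma^2$. We write $G(k,b)$ for the gamma distribution
with density proportional to $y^{k-1}e^{-by}$. As in \cite{beck},
$\beta$ is $\chi^2$-distributed with degree $n$ and mean $\beta_0$, i.e.\
it has the distribution $G(n/2,b)$ with $b=n/(2\beta_0)$.

For a given history of the environment, the stationary solution of
(\ref{lang}) is Gaussian with variance
\begin{equation}
S(t)=2\int_{-\infty}^t\sigma^2(t')\,e^{-2\int_{t'}^t\gamma}\,dt',
\qquad \dot S=2\gamma\left(\frac1\beta-S\right). \label{S}
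\end{equation}
Any other solution differs from it by a term that decays like
$e^{-\int\gamma}$. With $B=1/S$ the marginal density is thus
$p(u)=\langle\sqrt{B/2\pi}\,e^{-Bu^2/2}\rangle$. By the uniqueness of
Laplace transforms, $p(u)$ is the Tsallis distribution
\begin{equation}
p(u)=\frac{\Gamma\left(\frac{n_*+1}{2}\right)}
{\Gamma\left(\frac{n_*}{2}\right)\sqrt{2\pi b_*}}
\left(1+\frac{u^2}{2b_*}\right)^{-\frac1{q-1}},
\qquad q=1+\frac{2}{n_*+1}, \label{tsa}
\end{equation}
if and only if $B$ has the distribution $G(n_*/2,b_*)$. The adiabatic
approximation puts $B=\beta$, so that $n_*=n$ and $b_*=b$. Our task is to
find a $\chi^2$ process $\beta(t)$ for which $B$, which depends on the
entire past of $\beta$, is again gamma distributed.

We look for it among the affine Markov processes $x(t)\ge0$, also called
continuous-state branching processes with immigration. Their generator
$\mathcal A$ is defined by
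\begin{equation}
\mathcal A e^{-sx}=\left(xR(s)-F(s)\right)e^{-sx}, \label{gen}
\end{equation}
where
\begin{align*}
F(s)&=c_1s+\int_0^\infty(1-e^{-sz})\Lambda_F(dz),\\
R(s)&=c_2s+c_3s^2+\int_0^\infty(e^{-sz}-1+sz)\Lambda_R(dz).
\end{align*}
Here $c_1,c_3\ge0$, and the positive jump measures satisfy
$\int\min(1,z)\Lambda_F(dz)<\infty$ and
$\int\min(z,z^2)\Lambda_R(dz)<\infty$. For any such data there is a
conservative Feller process whose transition operators are given by
\cite{KW,li}
\begin{equation}
P_te^{-sx}=\exp\left\{-xs_t-\int_0^tF(s_r)\,dr\right\},
\qquad \dot s_t=-R(s_t),\quad s_0=s. \label{KW}
\end{equation}

To be specific, let $k,\tau>0$, $0<\rho<1$ and $\theta=1-\rho$. Writing
$v=1+s$, we choose
\begin{equation}
F(s)=\frac{k}{\rho\tau}\,(v^\rho-1),\qquad
R(s)=\frac{v}{\rho\tau}\,(v^\rho-1). \label{FR}
\end{equation}
This corresponds to $c_1=c_3=0$, $c_2=1/\tau$ and
\[
\Lambda_F(dz)=\frac{k\,e^{-z}\,dz}{\tau\Gamma(\theta)z^{1+\rho}},
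\qquad
\Lambda_R(dz)=\frac{(1+\rho)\,e^{-z}\,dz}{\tau\Gamma(\theta)z^{2+\rho}}.
\]
Tempered stable jump measures of this type are familiar in the theory of
branching processes \cite{handa,CLP}. Put $v_t=1+s_t$. Then the equation
for $s_t$ is linear in $v_t^{-\rho}$, and $F(s_t)=-k\dot v_t/v_t$. Hence
\begin{equation}
P_te^{-sx}=\left(\frac{v_t}{v}\right)^ke^{-(v_t-1)x},\qquad
v_t^{-\rho}=1-(1-v^{-\rho})e^{-t/\tau}. \label{P}
\end{equation}
Averaging (\ref{P}) over $G(k,1)$ gives $v^{-k}$, so $G(k,1)$ is
stationary. Differentiating at $s=0$ gives
\begin{equation}
\langle x(t)\,|\,x(t'),\,t'\le0\rangle=k+(x(0)-k)e^{-t/\tau},
\label{rev}
\end{equation}
so the normalized correlation function is $e^{-t/\tau}$. Independent
processes with the same $\rho$ and $\tau$ add up to one of the same kind,
their values of $k$ being added. For $k=n/2$ and $\rho\to1$ one obtains
$x=\frac12\sum_{i=1}^nX_i^2$ with Ornstein--Uhlenbeck processes $X_i$,
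the most obvious dynamical version of the sum of squares in \cite{beck}.

We shall need that $x(t)$ stays away from $0$ if $k>\rho$ (see \cite{FU}
for general criteria). Consider $h(x)=\int_0^1v^ke^{-(v-1)x}dw$ with
$v=w^{-1/\rho}$. This function is finite for $x>0$ and diverges as
$x\to0$. By (\ref{P}), the operator $P_t$ replaces $w$ by
$1-(1-w)e^{-t/\tau}$ in the integrand, so $P_th\le e^{t/\tau}h$. Thus
$e^{-t/\tau}h(x(t))$ is a positive supermartingale for any starting point
$x>0$. It is therefore almost surely bounded on finite time intervals,
and so is $1/x(t)$.

Now let $\gamma$ be constant, so that only the noise strength
fluctuates. We put $\beta=x/b$ with $k=n/2$, and match the jump exponent
to the ratio of time scales:
\begin{equation}
\kappa=2\gamma\tau,\qquad \rho=\frac1{1+\kappa},\qquad
\theta=\frac{\kappa}{1+\kappa}. \label{match}
\end{equation}
{\em If $n>2\rho$, the stationary density of eq.~(\ref{lang}) is exactly
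the Tsallis distribution (\ref{tsa}), with}
\begin{equation}
n_*=n+\frac{n-2}{2\gamma\tau},\qquad
b_*=b\left(1+\frac1{2\gamma\tau}\right). \label{main}
\end{equation}
For $n\ge2$ this covers all $\tau>0$. For smaller $n$ the condition just
says that $n_*>0$.

To prove this, we compute the joint distribution of the temperature and
the variance. Let $\lambda=2\gamma$ and
\[
W(t)=\frac{S(t)}b=\lambda\int_{-\infty}^t
\frac{e^{-\lambda(t-t')}}{x(t')}\,dt',\qquad
Y=\frac1{\theta W},\qquad m=\frac{k-\rho}{\theta}>0.
\]
We claim that $(x,Y)$ has the distribution $\pi$ defined by
\begin{equation}
\int_xe^{-sx}\pi(dx,dY)=\Psi\,dY,\qquad
\Psi(s,Y)=\frac{Y^{m-1}}{\Gamma(m)}\,v^{-\rho}e^{-Yv^\theta}.
\label{Psi}
\end{equation}
Since $v^{-\rho}e^{-Yv^\theta}$ is completely monotone in $v>0$,
eq.~(\ref{Psi}) does define a positive measure, and it holds for all
$s>-1$. The $x$-marginal of $\pi$ is $G(k,1)$, because
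$\int\Psi dY=v^{-\rho-\theta m}=v^{-k}$. The $Y$-marginal is $G(m,1)$.
As $B=\theta Y/b$, the claim gives $n_*=2m$ and $b_*=b/\theta$, which is
(\ref{main}).

Two properties of $\Psi$ are used. By (\ref{match}) we have
$1/(\rho\tau)=\lambda/\theta$, and hence
\begin{align}
-R\,\partial_s\Psi-F\Psi
&=\frac\lambda\theta(v^\rho-1)(\rho+\theta Yv^\theta-k)\Psi
=-\lambda(v^\rho-1)\,\partial_Y(Y\Psi), \label{id1}\\
\int_s^\infty\Psi(s',Y)\,ds'&=\frac{v^\rho}{\theta Y}\,\Psi.
\label{id2}
\end{align}
The left-hand sides are the $x$-integrals of $\mathcal Ae^{-sx}$ and of
$e^{-sx}/x$ with respect to $\pi$. For $\xi>0$ define the measure
$\mu_\xi(dx)=\int_Ye^{-\xi/(\theta Y)}\pi(dx,dY)$, and write
$\mu_\xi(\varphi)=\int\varphi\,d\mu_\xi$. Let $\varphi=e^{-sx}$ with
$s\ge0$, and let
\[
I=\int_0^\infty\frac{\xi}{\theta Y}\,e^{-\xi/(\theta Y)}\Psi\,dY<\infty .
\]
From (\ref{id1}), (\ref{id2}) and an integration by parts in $Y$ one
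obtains
\[
\xi\,\partial_\xi\mu_\xi(\varphi)=-I,\qquad
\mu_\xi(\mathcal A\varphi)=\lambda(v^\rho-1)I,\qquad
\xi\,\mu_\xi(\varphi/x)=v^\rho I.
\]
Consequently the measures $\nu_t=\mu_{\xi e^{\lambda t}}$ satisfy
\begin{equation}
\frac{d}{dt}\nu_t(\varphi)=\nu_t(\mathcal A\varphi-U_t\varphi),
\qquad U_t(x)=\frac{\lambda\xi e^{\lambda t}}{x}. \label{FK}
\end{equation}

It remains to show that this solution is the one given by the
Feynman--Kac formula. By (\ref{P}), $P_{t-r}\varphi$ is again a multiple
of an exponential. So (\ref{FK}) implies
$\partial_r\nu_r(P_{t-r}\varphi)=-\nu_r(U_rP_{t-r}\varphi)$, and for
$t_0<t$
\begin{equation}
\nu_t(\varphi)+\int_{t_0}^t\nu_r(U_rP_{t-r}\varphi)\,dr
=\nu_{t_0}(P_{t-t_0}\varphi). \label{duh}
\end{equation}
Both sides are Laplace transforms of finite positive measures, so
(\ref{duh}) holds for all measurable $\varphi\ge0$. Fix a bounded
$\varphi\ge0$, and for $r\le0$ and $x>0$ let
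\[
g_r(x)=\left\langle\varphi(x(0))\,e^{-\int_r^0U_t(x(t))\,dt}\,\Big|\,
x(r)=x\right\rangle .
\]
The paths stay away from $0$, so
$1-e^{-\int_r^0U}=\int_r^0U_te^{-\int_t^0U}dt$ along each of them. With
the Markov property this gives
\[
P_{-r}\varphi-g_r=\int_r^0P_{t-r}(U_tg_t)\,dt .
\]
We apply (\ref{duh}) to the function $U_tg_t$, integrate over $t_0<t<0$,
and use the last identity on both sides. The result is
\[
\int_{t_0}^0\nu_r(U_rP_{-r}\varphi)\,dr
=\nu_{t_0}(P_{-t_0}\varphi-g_{t_0}).
\]
Comparison with (\ref{duh}) at $t=0$ yields
$\nu_0(\varphi)=\nu_{t_0}(g_{t_0})$. As $t_0\to-\infty$, the measure
$\nu_{t_0}$ increases to $G(k,1)$ and hence converges to it in total
variation. Therefore
\begin{equation}
\mu_\xi(\varphi)=\left\langle\varphi(x(0))\,e^{-\xi W(0)}\right\rangle
\end{equation}
for all $\xi>0$. This shows that $W$ is finite and that $(x,Y)$ has the
distribution $\pi$, which proves (\ref{main}). The closest mathematical
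relatives of this calculation that we know are Patie's extensions of
Dufresne's identity \cite{patie}, which concern exponential functionals of
the L\'evy processes associated with self-similar branching processes.

More generally, we may let the friction fluctuate as well. Consider
\begin{equation}
\gamma(\beta)=\gamma_0\,\beta^je^{E\beta},\qquad
\sigma^2=\frac{\gamma(\beta)}\beta,\qquad j\in\{0,1\},\quad E<b.
\label{fric}
\end{equation}
The case $j=1$, $E=0$ is a $\chi^2$-distributed friction at constant
noise strength. The case $j=0$, $E>0$ is an Arrhenius law. Fix
$\kappa>0$, take $\rho$ and $\theta$ as in (\ref{match}), and put
$k=n/2+j$ and $\beta=x/(b-E)$. We let $x$ evolve with the generator
(\ref{gen}), (\ref{FR}), but with $1/\tau$ replaced by the local rate
$2\gamma(\beta)/\kappa$. Thus $\beta$ is still an autonomous Markov
process, and $\kappa$ is still the ratio of the two time scales.
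{\em If $n+2j>2\rho$, then $\beta$ has the stationary distribution
$G(n/2,b)$, and $p(u)$ is exactly the Tsallis distribution (\ref{tsa}),
with}
\begin{equation}
n_*=n+\frac{n+2j-2}{\kappa},\qquad
b_*=\frac{b^\theta(b-E)^\rho}{\theta}. \label{main2}
\end{equation}

The proof uses the time change theorem for stationary flows
\cite{totoki}. Suppose a process is stationary, and $w>0$ is a function
of its present state with $\langle w\rangle<\infty$. Then the same
process, read in the time $\int w\,dt$, is stationary for the probability
measure reweighted by $w/\langle w\rangle$. We apply this to the pair
$(x,S)$ at some constant friction $\gamma_1$, with
$w=\gamma_1/\gamma(\beta)$. The new time multiplies the generator of $x$
and the right-hand side of the equation for $S$ by the same factor
$\gamma(\beta)/\gamma_1$, so it produces the model just defined. Its
stationary distribution is therefore proportional to
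\[
x^{-j}e^{-sx}\pi(dx,dY),\qquad v=1+s=\frac{b}{b-E}.
\]
The $x$-marginal is $G(n/2,v)$, so $\beta$ has the distribution
$G(n/2,b)$. By (\ref{Psi}) for $j=0$ and by (\ref{id2}) for $j=1$, the
$Y$-marginal is $G(m-j,v^\theta)$. Since now $B=\theta Y/(b-E)$,
eq.~(\ref{main2}) follows.

For fluctuating friction at constant noise strength we thus obtain, for
all $n>0$ and all $\kappa>0$,
\begin{equation}
q=1+\frac{2}{n(1+1/\kappa)+1},\qquad \langle B\rangle=\beta_0 .
\label{qfric}
\end{equation}
As $\kappa\to\infty$ we recover the result $q=1+2/(n+1)$ of \cite{beck},
and as $\kappa\to0$ we recover ordinary statistical mechanics. Note that
there are power-law tails although the friction is always positive. This
is compatible with \cite{MT}, since our environment slows down when the
friction is small.

Let us now ask how special these models are. Let $\beta(t)$ be {\em any}
stationary process with distribution $G(n/2,b)$, not necessarily
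Markovian. We call it frozen if its realizations are constant in time. We
consider constant $\gamma$ with $n>2$, where the mean temperature is
finite, and constant $\sigma$ with any $n>0$.

The second case reduces to the first. For constant $\sigma$ we have
$\dot B=2\sigma^2B(\beta-B)$. If $H'$ has compact support in
$(0,\infty)$, stationarity of $H(B)$ gives
$\langle H'(B)B(\beta-B)\rangle=0$, so $\langle\beta|B\rangle=B$. The time
change with $w=\beta/\beta_0$ makes the friction constant and equal to
$\sigma^2\beta_0$. It multiplies the distribution of $\beta$ by
$\beta/\beta_0$, and that of $B$ by $B/\beta_0$. Hence it replaces $n$ and
$n_*$ by $n+2$ and $n_*+2$, and leaves $b$ and $b_*$ unchanged. It is
therefore enough to treat constant $\gamma$ and $k=n/2>1$.

Suppose that $p(u)$ has the form (\ref{tsa}). By (\ref{S}), $S$ is a
weighted average of past values of $1/\beta$. Thus
$\langle S\rangle=\langle1/\beta\rangle$, which means that $n_*>2$ and
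\begin{equation}
\frac{b_*}{n_*-2}=\frac{b}{n-2}. \label{mean}
\end{equation}
Moreover, Jensen's inequality gives
$\langle\ln B\rangle\le\langle\ln\beta\rangle$, with equality only if
$\beta$ is frozen. In terms of the digamma function $\psi$,
\[
\langle\ln\beta\rangle=\psi(k)-\ln(k-1)-\ln\langle1/\beta\rangle ,
\]
and the same formula holds for $B$ with $n_*/2$ in place of $k$. The
function $\psi(k)-\ln(k-1)$ is strictly decreasing, because
$\psi'(k)=\sum_{i\ge0}(k+i)^{-2}<1/(k-1)$. So $n_*>n$ unless $\beta$ is
frozen. Conversely, (\ref{main}) runs through all pairs with $n_*>n$ and
(\ref{mean}) as $\tau$ varies. {\em In both cases, therefore, the Tsallis
distributions that a non-frozen $\chi^2$ environment can generate are
precisely those given by (\ref{main2}) with $E=0$.} The adiabatic value
of $q$ is their supremum, and it is not attained.

Formula (\ref{main}) is also less dependent on the model than it may
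appear. Keep $\gamma$ constant and $n>2$, and assume only that $x=b\beta$
relaxes linearly to its mean, as in (\ref{rev}), and that $p(u)$ is of
Tsallis form. For $p>0$ put $a_i(p)=\langle x^iW^{-p}\rangle$, and note
that
\[
\frac{d}{dt}W^{-p}=p\lambda\left(W^{-p}-\frac{W^{-p-1}}{x}\right).
\]
Both $x$ and $1/W$ are gamma distributed, and
$\langle x^{-1-\delta}\rangle<\infty$ for small $\delta>0$. By H\"older's
inequality we may therefore differentiate the averages $a_i(p)$ with
respect to time. For $i=1$, stationarity gives
\begin{equation}
(1-p\kappa)\,a_1(p)+p\kappa\,a_0(p+1)=k\,a_0(p). \label{a1}
\end{equation}
At $p=1/\kappa$ the unknown $a_1$ drops out, and we are left with
$b\,(n_*/2+1/\kappa)/b_*=k$. Together with (\ref{mean}) this is
(\ref{main}). {\em Hence (\ref{main}) is the only Tsallis distribution
compatible with linear relaxation of $\beta$ on the time scale $\tau$.}
In particular $a_0(p+1)=\theta(m+p)a_0(p)$, and (\ref{a1}) yields
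\begin{equation}
a_1(p)=(k+\theta p)\,a_0(p). \label{a1sol}
\end{equation}

If $x$ is affine, the same argument determines the whole process.
Averaging (\ref{gen}) over $G(k,1)$ shows that $kR=(1+s)F$. Let
$F_i=(-1)^{i-1}F^{(i)}(0)$ and $R_i=(-1)^iR^{(i)}(0)$. Then
$R_1=-1/\tau$, $F_1=k/\tau$, and
\[
kR_i=iF_{i-1}-F_i\qquad(i\ge2).
\]
For $i\ge2$ the derivatives defining $F_i$ and $R_i$ have fixed signs at
all $s>0$. Differentiating there first and letting $s\to0$, one finds by
induction that all $F_i$ and $R_i$ are finite and that
$0\le F_i\le i!\,F_1$. So $F$ is analytic at $0$ and is determined by the
numbers $F_i$. From (\ref{gen}) we obtain, for $i\ge2$,
\[
\mathcal Ax^i=\sum_{l=1}^i\binom il x^{i-l}(xR_l+F_l)
=-\frac i\tau x^i+F_i\left(1-\frac xk\right)+Q_i(x),
\]
where $Q_i$ is a polynomial of degree less than $i$ that involves only
$F_1,\ldots,F_{i-1}$. Stationarity of $a_i(p)$ and (\ref{a1sol}) now give
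\begin{equation}
(i-p\kappa)\,a_i(p)+p\kappa\,a_{i-1}(p+1)
=-\frac{\tau\theta p}{k}\,a_0(p)\,F_i
+\tau\langle Q_i(x)W^{-p}\rangle . \label{ai}
\end{equation}
Suppose $F_1,\ldots,F_{i-1}$ and the functions $a_0,\ldots,a_{i-1}$ are
known, as they are for $i=2$. At $p=i/\kappa$, eq.~(\ref{ai}) determines
$F_i$, whose coefficient is not zero. It then determines $a_i(p)$ for all
other $p$, and by continuity at $p=i/\kappa$ as well. By induction there
is at most one admissible $F$, and we have already found one. {\em For
given $\gamma$, $\tau$ and $n>2$, the process (\ref{FR}), (\ref{match}) is
the only affine $\chi^2$ process that generates exact Tsallis statistics.}
In particular, a sum of squared Ornstein--Uhlenbeck processes does not do
so at any finite $\tau$.

One may object that (\ref{match}) tunes the environment to the particle.
Some tuning is unavoidable. Let an arbitrary stationary $\chi^2$ process
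with $n>2$ act on two particles with constant frictions
$\gamma_1<\gamma_2$, and put $c=\gamma_1/\gamma_2$. Their variances are
related by
\begin{equation}
S_1(0)=c\,S_2(0)+(1-c)\,2\gamma_1\int_0^\infty
e^{-2\gamma_1t}S_2(-t)\,dt, \label{two}
\end{equation}
as one checks by Laplace transforming the exponential kernels in
(\ref{S}). Thus $S_1\ge cS_2$, and $S_1$ is an average of values of $S_2$.
For the functions
\[
T_i(y)=\langle\max(S_i-y,0)\rangle=\int_y^\infty{\rm Prob}(S_i>z)\,dz
\]
these two facts and Jensen's inequality give
\[
c\,T_2(y/c)\le T_1(y)\le T_2(y).
\]
Write $\asymp$ for upper and lower bounds by constant multiples at large
argument. If one particle has the density (\ref{tsa}), it follows that
$T_i(y)\asymp y^{1-n_*/2}$ for both. The integrand in $T_i$ is monotone,
so ${\rm Prob}(S_i>y)\asymp y^{-n_*/2}$. Since $u$ is $\sqrt S$ times an
independent standard Gaussian variable,
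\begin{equation}
{\rm Prob}(|u|>z)\asymp z^{-n_*} \label{tail}
\end{equation}
for both particles. If both densities were of Tsallis form, they would
have the same $n_*$ by (\ref{tail}) and the same $b_*$ by (\ref{mean}).
Then $\langle\ln S_1\rangle=\langle\ln S_2\rangle$. By (\ref{two}) and
strict concavity $S_2$ would be constant in time, and $\beta$ would be
frozen. {\em So a non-frozen environment gives exact Tsallis statistics
for at most one value of $\gamma$. If it does so for one value, the tail
law (\ref{tail}) holds with the same $n_*$ for every $\gamma$.} For the
process (\ref{FR}) with $n>2$ the tail exponent is therefore
$2+(n-2)/\theta$, with no tuning at all. By the reduction above, the same
conclusions hold at constant noise strength, with $\sigma$ in place of
$\gamma$.

Next we turn to $N$ particles in $d$ dimensions, with velocities
collected in a vector $\vec u$ of dimension $D=Nd$. Let the potential
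$V(\vec u)$ be homogeneous of degree $2\alpha$, and positive and smooth
away from the origin. If all particles see the same environment, we
consider the Fokker--Planck equation
\begin{equation}
\partial_tp=\nabla\cdot\left[K\left(\gamma\,p\,\nabla V
+\sigma^2\nabla p\right)\right],\qquad
K\nabla V=\frac{\vec u}{\alpha}, \label{FP}
\end{equation}
where the mobility $K(\vec u)$ is a symmetric nonnegative matrix. For
$V=\frac12|\vec u|^2$ one may take $K=1$, which gives $D$ equations of the
form (\ref{lang}). In general $K=\vec u\,\vec u^{\,T}/(2\alpha^2V)$ is
admissible by Euler's relation, and one may add any symmetric nonnegative
matrix that annihilates $\nabla V$. For a single variable with
$V=C|u|^{2\alpha}$ one has $K=|u|^{2-2\alpha}/(2\alpha^2C)$. For frozen
parameters (\ref{FP}) has the usual equilibrium solution $e^{-\beta V}$.

Now insert the density $p\propto B^{D/(2\alpha)}e^{-BV}$, whose
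normalization constant does not depend on $B$. The two sides of
(\ref{FP}) become
\[
\frac{\dot B}{B}\left(\frac D{2\alpha}-BV\right)p
\qquad\mbox{and}\qquad
2(\gamma-\sigma^2B)\left(\frac D{2\alpha}-BV\right)p .
\]
They agree if $\dot B=2B(\gamma-\sigma^2B)$, which is just eq.~(\ref{S})
for $S=1/B$. So this density solves (\ref{FP}) exactly for each history of
the environment. Averaging it over the distribution $G(n_*/2,b_*)$ of $B$
gives the generalized canonical distribution
\begin{equation}
p(\vec u)\propto\left(1+(q-1)\tilde\beta\,V(\vec u)\right)^{-\frac1{q-1}},
\qquad q=1+\frac{2\alpha}{\alpha n_*+D},\qquad
\tilde\beta=\frac1{(q-1)b_*}, \label{many}
\end{equation}
with $n_*$ and $b_*$ from (\ref{main2}). These are the formulas of
\cite{beck} for homogeneous potentials, with $n$ and $b$ replaced by
$n_*$ and $b_*$. Noninteracting particles in independent environments give
the product of the one-particle distributions instead. We stress that for
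$\alpha\ne1$ the noise in (\ref{FP}) depends on the velocity. We have not
solved the nonlinear equation with additive noise at finite $\kappa$.

Finally, let us return to the application to turbulence. In \cite{beck}
the three spatial derivatives in the energy dissipation rate lead to
$n=3$ at the smallest scale. For $\alpha=1$ the adiabatic theory then
fixes $q=\frac32$, and the fourth moment diverges. With the same $n=3$,
eq.~(\ref{qfric}) gives
\begin{equation}
q=1+\frac{2\kappa}{4\kappa+3},\qquad
\frac{\langle u^4\rangle}{\langle u^2\rangle^2}
=3\,\frac{n_*-2}{n_*-4}=3\,\frac{3+\kappa}{3-\kappa},
\end{equation}
where the second formula holds for $\kappa<3$. All values
$1<q<\frac32$ now occur, and the flatness can be large but finite. By
(\ref{many}), the parameters $q=1.49$, $\alpha=0.92$ reported in
\cite{beck} for Lagrangian accelerations correspond to $n_*\approx3$, the
adiabatic regime. The parameters $q=1.10$, $\alpha=0.90$ reported for
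Eulerian velocity differences at a larger scale correspond to
$n_*\approx19$, or $\kappa\approx0.19$. A decrease of $q$ with the scale
could thus come from slower relaxation of the velocity differences, as
well as from a growing number of degrees of freedom. This is only a
possible interpretation, which we have not tested against data. What the
results above establish is that an exact Tsallis distribution does not
imply a separation of time scales, and that $q$ in general measures the
speed of the temperature fluctuations as well as their size.

\end{document}
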